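# Smooth structures and integral homology of toric orbit manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that if the orbit space of a smooth action of a compact abelian Lie group is a topological manifold, then it has a smooth structure in which the projection is locally given by explicit polynomials. For actions on closed manifolds this structure is unique up to equivariant isotopy. It follows that the orbit spaces of appropriate torus actions of complexity one in general position are exactly the closed smoothable manifolds. We also show that vanishing of odd integral cohomology forces such an orbit space to be an integral homology sphere, even when stabilizers are disconnected. Every smooth homology sphere of dimension at least three occurs.

## 1. Introduction

Let a compact torus $T$ act smoothly on a manifold $X$, and let $\pi\colon X\to Q=X/T$ be the projection. The space $Q$ is usually singular. Locally standard actions are a classical exception: for them $Q$ is a smooth manifold with corners, see [Wi, KK].

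Another exception appears in *complexity one*, that is, for effective actions of $T^{n-1}$ on $X^{2n}$. Buchstaber and Terzić [BT1, BT2] found that the orbit spaces of the Grassmannian $G_{4,2}$ and of the flag manifold $F_3$ are spheres. Ayzenberg [A] gave a local explanation. An action is in *general position* if at each fixed point any $n-1$ tangent weights are linearly independent. It is *appropriate* if there are finitely many fixed points, and the closure of every other connected orbit type stratum contains a point with a stabilizer of larger dimension. The main theorem of [A], Theorem 2.10, says that under these two conditions $Q$ is a topological manifold.

Two questions about this statement have been studied. The first asks for which actions $Q$ is a topological manifold. Styrt [St] treated linear groups with abelian identity component. Ayzenberg and Gorchakov [AG] treated torus representations, allowing boundary. For finite groups see Lange [La].

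The second asks when $Q$ is a sphere. Karshon and Tolman [KT2] proved that it is a topological sphere for Hamiltonian actions in general position. Ayzenberg and Masuda [AM] proved that it is a homology sphere when $X$ is orientable and $H^{\mathrm{odd}}(X)=0$. Over $\mathbb Z$, their theorem requires all stabilizers to be connected.

We obtain the following results.

1. For any smooth action of a compact abelian Lie group, if $Q$ is a topological manifold, or only a homology manifold, then it has a smooth structure for which $\pi$ is smooth. For closed $X$ the structure is canonical. Nothing is assumed about complexity, fixed points or stabilizers (Theorem 3.2).
2. The integral acyclicity theorem of [AM] holds without connectedness of stabilizers, in every complexity (Theorem 4.1).
3. In complexity one these restrictions on $Q$ are the only ones. The orbit spaces in Ayzenberg's theorem are exactly the closed smoothable manifolds. For orientable $X$ with $H^{\mathrm{odd}}(X;\mathbb Z)=0$ they are exactly the smoothable integral homology spheres (Theorem 5.2).

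The first statement is not a formal consequence of the local description of $Q$, because equivariant changes of coordinates do not descend to smooth maps. For example, in the coordinate $w=z^2$ on $\mathbb C/\pm1$, the map $z\mapsto z(1+|z|^2)$ becomes $w\mapsto w(1+|w|)^2$. When the singular strata are disjoint, one can use tubular neighborhoods, as for semifree circle actions with fixed set of codimension four [Le]. For tori the strata are nested, and the choices must be made compatibly.

Our local polynomials are the moment map and the defining monomial of Karshon and Tolman [KT1]; the real case is related to [Gor]. We glue them using Euler-like vector fields [BLM, Me]. The depth argument of Section 4 goes back to Atiyah and Bredon, see Franz and Puppe [FP]. The additional step there is an induction which passes from equivariant cohomology to the cohomology of $Q$ in the presence of finite stabilizers. General facts on group actions can be found in [Br].

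## 2. Leontief representations and their local properties

Let $\mathbb K$ be $\mathbb R$ or $\mathbb C$, and let $U(\mathbb K)$ be its group of unit scalars.

**Definition 2.1.** The following linear groups, with the indicated invariant maps $F$, are called *elementary*.

- **Type I.** Let $c=(c_1,\dots,c_k)$ be positive integers, all equal to $1$ if $\mathbb K=\mathbb R$, and put $|c|=\sum c_i$. The group is $H_c=\{g\in U(\mathbb K)^k\mid g_1^{c_1}\cdots g_k^{c_k}=1\}$, acting on $\mathbb K^k$, and
$$F=(u_1,\dots,u_{k-1},w),\qquad u_i=|z_i|^2-|z_k|^2,\qquad w=z_1^{c_1}\cdots z_k^{c_k}.$$
- **Type II.** The group is $U(\mathbb K)$, acting on $\mathbb K$, and $F=|z|^2$.

A real representation $V$ of a compact abelian Lie group $H$ is *Leontief* if, in suitable *model coordinates*, it is a sum of such spaces (*blocks*) and the image of $H$ is the product of the corresponding elementary groups. We write $F_V$ for the product of the maps $F$.

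This extends the terminology of [AG] to disconnected groups. Blocks with $c=(1)$ are trivial. We write $V=V^H\oplus W$, where $W$ is the sum of the nontrivial blocks, and denote the coordinates on $V^H$ by $y$.

**Lemma 2.2.** *The map $F_V$ induces a homeomorphism $V/H\to\mathbb R^a\times\mathbb R_{\geq0}^b$, where $b$ is the number of blocks of type II.*

*Proof.* It suffices to consider one block of type I. Put $s=|z_k|^2$ and $u_k=0$. Then $|w|^2=\prod(s+u_i)^{c_i}$. On the ray $s\ge\max(-u_i)$ this product increases strictly from $0$ to $\infty$. Hence each pair $(u,w)$ determines unique moduli $|z_i|$, and the points with these moduli and this value of $w$ form one orbit. Thus $F$ induces a proper continuous bijection. ∎

The converse is essentially known from [St, AG, La]. We include a short proof of the form that we need.

**Proposition 2.3.** *Let $H$ be compact abelian. Suppose that at every point the total integral local homology of $V/H$ is $0$ or $\mathbb Z$. Then $V$ is Leontief.*

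*Proof.* Write $V=\bigoplus_{i=1}^nV_i$, where each $V_i$ is $\mathbb R$ or $\mathbb C$, and regard $H$ as a subgroup of $G=\prod G_i$, $G_i=U(V_i)$. We must show that $H$ is defined by monomial equations in pairwise disjoint sets of coordinates, each set being entirely real or entirely complex. Negative exponents are then removed by conjugating coordinates.

We use induction on $n$ and, for fixed $n$, on the number of indices $i$ with $H\cap G_i\ne1$.

If $G_i\subset H$, then $H=G_i\times H'$ and $V/H=\mathbb R_{\ge0}\times V'/H'$, so induction applies. If $H\cap G_i$ is a proper subgroup of order $m>1$, replace $z_i$ by $z_i^m$. This preserves the orbit space, and $H$ is the preimage of the new group. Induction applies again.

Now let $H\neq1$ and $H\cap G_i=1$ for all $i$. Choose a minimal set $J$ such that $H_J=H\cap\prod_{i\in J}G_i$ is nontrivial. Then $|J|\ge2$. By minimality, $H_J$ embeds in each $G_i$ with $i\in J$, and it acts freely on the unit sphere $S$ of $\bigoplus_{i\in J}V_i$. Take a point whose vanishing coordinates are exactly those in $J$. By the slice theorem, the local homology at its orbit is a shift of $\widetilde H_*(S/H_J)$.

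If $H_J$ is finite, then $\dim S=1$, since otherwise $H_1(S/H_J)=H_J$ is a nonzero torsion group. If $H_J$ is a circle, then $S/H_J=\mathbb CP^{|J|-1}$, so $|J|=2$. In both cases $J=\{i,j\}$, the spaces $V_i,V_j$ have the same type, and, after a conjugation, $H_J=\{g_ig_j=1\}$.

By Lemma 2.2, $V/H=\mathbb R\times V'/H'$, where $V'$ has the single coordinate $z_iz_j$ in place of $z_i,z_j$. The group $H$ is the preimage of $H'$. The equations of $H'$, given by induction, pull back to the required equations of $H$. ∎

**Lemma 2.4.** *Let $W$ be Leontief with $W^H=0$.*

1. *The blocks do not depend on the model coordinates.*
2. *Every invariant inner product $g$ admits orthonormal model coordinates. The span $E_g$ of the real components of $F_W$ does not depend on their choice.*
3. *If $E_g$ and $E_{g'}$ contain the same quadratic forms, then $g$ and $g'$ are proportional on each block.*

*Proof.* Different blocks have no common irreducible summand, and no block is a product of two smaller representations. This gives (1). Any two invariant inner products differ by an equivariant automorphism, so orthonormal model coordinates exist.

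The remaining claims are clear for blocks of type II. On a block of type I, the quadratic components of $F$ span the space of $g$-traceless invariant quadratic forms. If $|c|=2$, all components are quadratic. If $|c|\ge3$, the coordinate lines are pairwise nonisomorphic irreducible real representations. Orthonormal model coordinates are then unique up to order, unit scalars and conjugation, and the group determines $w$ up to a unit scalar and conjugation. This gives (2).

The traceless invariant forms are the annihilator of the invariant bivector $g^{-1}$, so they determine $g$ on the block up to a scalar. This gives (3). ∎

The next statement says that the local models are compatible with each other in the smooth category.

**Proposition 2.5.** *Let $V$ be Leontief and $p\in V$. Then the slice representation $V'$ at $p$ is Leontief. Moreover, a neighborhood of $Hp$ can be identified, smoothly and equivariantly, with a neighborhood of the zero section of $H\times_{H_p}V'$ so that $F_V=\beta\circ F_{V'}$ for a local diffeomorphism $\beta$.*

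*Proof.* It suffices to treat one block. The cases of type II and of $p=0$ are clear. If no coordinate of $p$ vanishes, the action is free near $p$. There $F$ is a submersion, because $\partial_s\log|w|^2=\sum c_i/|z_i|^2>0$, and the claim follows.

Otherwise, renumber so that the vanishing coordinates are $z_1,\dots,z_l$, with $1\le l<k$. The set where $z_j$ is real and positive for all $j>l$ is a slice for the orbit, with stabilizer $H_{(c_1,\dots,c_l)}$. Its coordinates are $z_1,\dots,z_l$ and $y_j=|z_j|^2-|z_l|^2-|p_j|^2$ for $j>l$. From now on put
$$t_i=|z_i|^2,\qquad s=t_l,\qquad u_i=t_i-s\quad(i\le l),\qquad w=z_1^{c_1}\cdots z_l^{c_l}.$$
Up to an affine change of the target, $F$ restricts to the slice as
$$(y,u,\rho w),\qquad \rho=\prod_{j>l}(|p_j|^2+y_j+s)^{c_j/2}.$$
We remove the factor $\rho$ by the homotopy method.

Let $e_i$ be the radial Euler field of the coordinate $z_i$. Define invariant vector fields $\theta_a=\frac12\sum_{i\le l}\lambda_{ai}e_i$, $1\le a\le l$, with polynomial coefficients
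$$\lambda_{ai}=\frac{u_i^a-(-s)^a}{u_i+s}\quad(a<l),\qquad \lambda_{li}=\prod_{j\le l,\ j\ne i}t_j .$$
Since $\theta_at_i=\lambda_{ai}t_i$, we have $\theta_au_i=u_i^a$ for $a<l$, and $\theta_lu_i=0$. For $\tau\in[0,1]$,
$$\theta_a(\rho^\tau w)=m_a\rho^\tau w,\qquad m_a=\tfrac12\sum_{i\le l}c_i\lambda_{ai}+\tau\,\theta_a\log\rho .$$
The $m_a$ are smooth functions of $(y,u,\tau,s)$ on a full neighborhood of $y=u=s=0$. On $u=0$ they satisfy
$$m_a=\pm\tfrac12(c_1+\dots+c_l)\,s^{a-1}+O(s^a).$$

Fix $\tau_0$ and let $M$ be the ring of smooth germs at $(0,0,\tau_0,0)$ modulo $m_l$. Then $m_1,\dots,m_{l-1}$ span $M/(y,u,\tau-\tau_0)M=\mathbb R[s]/(s^{l-1})$. By the Malgrange preparation theorem [GG, Ch. IV, §3], they generate $M$ over the ring of germs in $(y,u,\tau)$. Hence
$$-\log\rho=\sum_{a<l}b_a(y,u,\tau)\,m_a+b_l(y,u,\tau,s)\,m_l$$
with smooth coefficients. A partition of unity in $\tau$ gives such an identity for all $\tau\in[0,1]$ at once.

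The invariant field $\partial_\tau+\sum_a b_a\theta_a$ annihilates $y$ and $\rho^\tau w$, and equals $\partial_\tau$ on $z=0$. Along its trajectories $u$ obeys the equation $\dot u_i=\sum_{a<l}b_a(y,u,\tau)u_i^a$, which involves only $y,u,\tau$. Its flow from $\tau=0$ to $\tau=1$ is therefore a germ of an equivariant diffeomorphism $\psi$ with
$$(y,u,\rho w)\circ\psi=(y,\phi(y,u),w),$$
where $(y,u)\mapsto(y,\phi(y,u))$ is a local diffeomorphism. ∎

## 3. Smooth structure on the orbit space

In this section $T$ is any compact abelian Lie group, acting smoothly on a manifold $X$ without boundary.

**Definition 3.1.** A *model chart* centered at an orbit is an equivariant diffeomorphism of a neighborhood of this orbit onto $T\times_HB$, taking the orbit to the zero section. Here $B$ is an invariant ball in a Leontief representation $V$ of the stabilizer $H$. By Lemma 2.2, the map $F_V$ is then a topological chart on $Q$.

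A *standard structure* on an open set $U\subset Q$ is a structure of a smooth manifold with corners such that every point of $U$ is the center of a model chart for which $F_V$ is a smooth chart.

For a standard structure the projection $\pi$ is smooth. By Proposition 2.5, each model chart defines a standard structure on its whole domain in $Q$.

**Theorem 3.2.** *For a smooth action of a compact abelian Lie group on a connected manifold $X$, the following are equivalent:*

1. *$Q$ is an integral homology manifold, possibly with boundary;*
2. *$Q$ is a topological manifold, possibly with boundary;*
3. *all slice representations are Leontief;*
4. *$Q$ has a standard structure.*

*The boundary is empty exactly when no block of type II occurs. If $X$ is closed, any two standard structures are related by an equivariant diffeomorphism of $X$ which is equivariantly isotopic to the identity.*

The implications (4)⇒(2)⇒(1) are clear, and (1)⇒(3) is Proposition 2.3. The claim about the boundary follows from Lemma 2.2. We now assume (3) and prove existence and uniqueness.

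Let $Q^d$ be the set of orbits whose slice representation $V^H\oplus W$ has $\dim W\ge d$. It is closed. Fix $d$ and put $S=Q^d\setminus Q^{d+1}$ and $Y=\pi^{-1}(S)$. In a model chart centered in $S$, the set $Y$ is given by $z=0$, where $z\in W$. Thus $Y$ is an invariant submanifold. Let $\nu$ be its normal bundle.

**Construction 3.3.** Choose an invariant metric $g$ on $\nu$. Local isometric trivializations of $\nu$ are model charts. By Lemma 2.4(2), their transition maps act on $F_W$ linearly, with coefficients smooth in $y$. They therefore define a standard structure $\mathcal A_g$ on $\nu/T$. We claim that
$$\mathcal A_g=\mathcal A_{g'}\text{ near the zero section}\iff g,g'\text{ are proportional on each block of each fiber.}\tag{3.1}$$
Rescaling the metric on a block multiplies the components of $F_W$ by positive smooth functions of $y$, which proves one direction. Conversely, all components of $F_W$ have degree at least two. Hence the quadratic Taylor terms of smooth functions of $F_W$ are exactly the quadratic forms in $E_g$, and Lemma 2.4(3) applies.

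A vector field $\mathcal E$ near $Y$ is *Euler-like* if it has the local form
$$\mathcal E=\mathcal E_0+R,\qquad \mathcal E_0=\sum z_i\partial_{z_i},\qquad R=O(|z|)\,\partial_x+O(|z|^2)\,\partial_z, \tag{3.2}$$
where $x$ and $z$ denote real coordinates along $Y$ and normal to $Y$. Such fields can be glued by partitions of unity.

By [BLM, §2], an Euler-like field determines a unique germ of a tubular neighborhood $\nu\to X$ which induces the identity on $Y$ and on $\nu$ and takes the Euler field of $\nu$ to $\mathcal E$. By uniqueness, this germ depends locally on $\mathcal E$ and is equivariant when $\mathcal E$ is invariant. Transporting $\mathcal A_g$, we obtain a germ $\mathcal A(g,\mathcal E)$ of a standard structure along $S$.

We will also keep track of an invariant smooth function $f$ without critical points. At the center of a model chart, $df$ vanishes on $W$ and along the orbit, so $\partial f/\partial y_j\ne0$ for some $j$. After shrinking the chart, put
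$$\xi=(\partial f/\partial y_j)^{-1}\partial_{y_j},\qquad \mathcal E_f=\mathcal E_0-(\mathcal E_0f)\,\xi.\tag{3.3}$$
Then $\xi f=1$, and $\mathcal E_f$ is an invariant Euler-like field annihilating $f$. Note that if $\mathcal Ef=0$, then $f$ is constant on the fibers of the tubular neighborhood, so it is smooth for $\mathcal A(g,\mathcal E)$.

**Lemma 3.4.** *Let $\mathcal A$ be a standard structure on $U$. Along $S\cap U$ it has the form $\mathcal A(g,\mathcal E)$. If $f$ as above is $\mathcal A$-smooth, one can arrange that $\mathcal Ef=0$.*

*Proof.* Call an invariant vector field *projectable* if it takes $\mathcal A$-smooth functions to $\mathcal A$-smooth functions. Such a field covers a smooth field on $U$, and its flow descends to a smooth flow.

Cover $S\cap U$ by model charts which are centered in $S$ and smooth for $\mathcal A$. In each of them $\mathcal E_0$ is projectable, because the components $F_k$ of $F_V$ are homogeneous in $z$, say of degrees $d_k$. The fields (3.3) are projectable too. Glue the fields $\mathcal E_0$, or the fields $\mathcal E_f$, by an $\mathcal A$-smooth partition of unity. This gives a projectable Euler-like field $\mathcal E$.

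Fix one of the charts, and let $g_\alpha$ be the metric that it induces on $\nu$. We show that $\mathcal A=\mathcal A(g_\alpha,\mathcal E)$ along $S$ in this chart. Let $\delta_\lambda$ be the dilation $z\mapsto\lambda z$. It covers the map $\bar\delta_\lambda$ which multiplies $F_k$ by $\lambda^{d_k}$. By (3.2), the family
$$R_\lambda=\lambda^{-1}\delta_\lambda^*R$$
extends smoothly to $\lambda=0$ and has the same orders of vanishing along $Y$ as $R$.

This family is also projectable, smoothly in $\lambda\in[0,1]$. Indeed, $RF_k=r_k\circ F_V$ with $r_k$ smooth, and $RF_k$ vanishes to order $d_k+1$ along $Y$. Hence the smooth function $(\lambda,v)\mapsto r_k(\bar\delta_\lambda v)$ is $O(\lambda^{d_k+1})$ for each $v$. By Taylor's formula,
$$R_\lambda F_k=\lambda^{-d_k-1}\,r_k\circ\bar\delta_\lambda\circ F_V$$
is a smooth function of $\lambda$ and $F_V$.

Put $\mathcal E_\lambda=\delta_\lambda^*\mathcal E=\mathcal E_0+\lambda R_\lambda$. Then
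$$\frac{d}{d\lambda}\mathcal E_\lambda=\lambda^{-1}[\mathcal E_0,\mathcal E_\lambda]=-[R_\lambda,\mathcal E_\lambda].$$
So the flow $\varphi_\lambda$ of $R_\lambda$, which exists near $Y$, satisfies $\varphi_1^*\mathcal E=\mathcal E_0$. It induces the identity on $Y$ and on $\nu$. Thus $\varphi_1$ is the tubular neighborhood determined by $\mathcal E$, written in our chart. It descends to a diffeomorphism for $\mathcal A$, so $\mathcal A=\mathcal A(g_\alpha,\mathcal E)$ there.

By (3.1), the metrics $g_\alpha$ are blockwise proportional on overlaps. Glue them by a partition of unity. The resulting metric $g$ is blockwise proportional to each $g_\alpha$, so $\mathcal A=\mathcal A(g,\mathcal E)$. ∎

**Proposition 3.5.** *Let $C\subset Q$ be closed, and let $\mathcal A$ be a standard structure near $C$. There is a standard structure on $Q$ which agrees with $\mathcal A$ near $C$. If $f$ is an invariant smooth function on $X$ without critical points, and $f$ is $\mathcal A$-smooth near $C$, the extension can be chosen so that $f$ is smooth on $Q$.*

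*Proof.* We use descending induction on $d$. Suppose that $\mathcal A$ has been extended to a neighborhood $U$ of $C'=C\cup Q^{d+1}$. By Lemma 3.4, $\mathcal A=\mathcal A(g,\mathcal E)$ along $S\cap U$.

Choose an invariant metric and an invariant Euler-like field along all of $Y$. Combine them with $(g,\mathcal E)$ using an invariant cutoff function which is supported over $U$ and equals $1$ near $\pi^{-1}(C')$. We obtain a pair $(g',\mathcal E')$ along $Y$ which agrees with $(g,\mathcal E)$ near $\pi^{-1}(C')$. If $f$ is given, (3.3) lets us choose all these fields to annihilate $f$.

Standard structures form a sheaf of sets on $Q$. The germs of $\mathcal A$ on $C'$ and of $\mathcal A(g',\mathcal E')$ on $S$ define a section over the closed set $C'\cup S=C\cup Q^d$. Since $Q$ is metrizable, this section extends to a neighborhood [Go, II.3.3.1]. After shrinking the neighborhood, $f$ is smooth on it. The step $d=0$ finishes the proof. ∎

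*End of the proof of Theorem 3.2.* Existence is the case $C=\varnothing$.

Let $X$ be closed, with standard structures $\mathcal A_0$ and $\mathcal A_1$ on $Q$. Consider $X\times\mathbb R$ and let $f=\tau$ be the last coordinate. Proposition 3.5 gives a standard structure on $Q\times\mathbb R$ for which $\tau$ is smooth, and which is the product structure defined by $\mathcal A_0$ near $\{\tau\le0\}$ and by $\mathcal A_1$ near $\{\tau\ge1\}$.

Glue the fields $\xi$ of (3.3) into a projectable field with $\xi\tau=1$. Its flow from $\tau=0$ to $\tau=1$ is an equivariant isotopy of $X$. The final map of this isotopy descends to a diffeomorphism $(Q,\mathcal A_0)\to(Q,\mathcal A_1)$. ∎

**Remark 3.6.** Commutativity cannot be dropped, as a well-known example shows. Cone off the boundary of the four-dimensional $E_8$ plumbing to obtain an orbifold $N$. Then $N\times S^1$ is the quotient of its orthonormal frame bundle, a closed smooth manifold, by $O(5)$. It is a topological manifold by the double suspension theorem. It is not smoothable, since a smooth hypersurface dual to the circle would be spin of signature $\pm8$, contrary to Rokhlin's theorem.

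## 4. Actions with disconnected stabilizers

From now on $T$ is a torus.

**Theorem 4.1.** *Let $T$ act smoothly, with finitely many fixed points, on a closed connected orientable manifold $X^{2n}$ with $H^{\mathrm{odd}}(X;\mathbb Z)=0$. Let $1\le j\le n$, and suppose that at each fixed point any $j$ tangent weights are linearly independent. Then*
$$\widetilde H_i(Q;\mathbb Z)=0=\widetilde H^i(Q;\mathbb Z)\qquad\text{for } i\le j+1.$$

For connected stabilizers this is [AM, Theorem 2]. That proof uses the Atiyah–Bredon sequence, which need not be exact over $\mathbb Z$ in general [FP]. We work with one prime at a time and filter by stabilizers in the $p$-torsion subgroup $T[p]$.

Fix a prime $p$ and take cohomology with coefficients in $\mathbb F_p$. Call a finite $T$-CW complex $Y$ *even* if $H^{\mathrm{odd}}(Y)=0$. For a difference $U=Y'\setminus Y''$ of subcomplexes, put
$$H^*_c(U/T)=H^*(Y'/T,Y''/T),\qquad H^*_{T,c}(U)=H^*_T(Y',Y'').$$
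A closed subgroup $H\subset T$ is *$p$-toral* if $\pi_0H$ is a $p$-group. The following fact is standard.

**Lemma 4.2.** *If $Y$ is even and $H$ is $p$-toral, then the fixed set $Y^H$ is even, and each of its components contains a $T$-fixed point.*

*Proof.* There are finitely many stabilizers, so $Y^H=Y^P$ for some finite $p$-subgroup $P\subset H$. By the Smith–Floyd inequality,
$$\dim H^*(Y^H)\le\dim H^*(Y)=\chi(Y)=\chi(Y^T)=\chi(Y^H).$$
Hence $Y^H$ is even. Each component $N$ then has $\chi(N^T)=\chi(N)>0$. ∎

For a subgroup $A\subset T[p]$, let $Y_A$ be the open set on which $A$ acts freely. If $A'\subset A$ has index $p$, then
$$Y_{A'}\setminus Y_A=\bigsqcup_L (Y^L)_{A'},\tag{4.1}$$
where $L$ runs over the subgroups of order $p$ in $A$ which are not contained in $A'$. The pieces are closed in $Y_{A'}$.

Identify $H^2(BT)$ with $\operatorname{Hom}(T[p],\mathbb F_p)$. Let $R_A\subset H^*(BT)$ be the polynomial ring generated by the annihilator of $A$.

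**Lemma 4.3.** *Let $Y$ be even and let $A$ have rank $s$. Then $H^*_{T,c}(Y_A)$ is a finitely generated free $R_A$-module, concentrated in degrees $s,s+2,s+4,\dots$. For $A'$ as in (4.1), the connecting map*
$$\bigoplus_LH^{*-1}_{T,c}\big((Y^L)_{A'}\big)\to H^*_{T,c}(Y_A)$$
*is surjective.*

*Proof.* The set $Y_A$ consists of finitely many cells with stabilizers $H$ satisfying $H\cap A=1$. For such $H$, the annihilator of $A$ surjects onto $\operatorname{Hom}(H[p],\mathbb F_p)$, so $H^*(BH)$ is finite over $R_A$. Hence $M=H^*_{T,c}(Y_A)$ is finitely generated over $R_A$.

We use induction on $s$. For $s=0$ the Serre spectral sequence degenerates, and the claim follows. For $s>0$ we have $R_{A'}=R_A[x]$. Being finite over $R_A$, the module $M$ is torsion over $R_{A'}$. It therefore maps to zero in the free module $H^*_{T,c}(Y_{A'})$. The long exact sequence of (4.1) becomes
$$0\to H^{*-1}_{T,c}(Y_{A'})\to\bigoplus_LH^{*-1}_{T,c}\big((Y^L)_{A'}\big)\to M\to0.$$
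By Lemma 4.2, the induction hypothesis applies to each $Y^L$. This proves surjectivity and the statement about degrees.

The sequence is also a free resolution of $M$ over $R_{A'}$. If $M\ne0$, its depth is thus at least $\dim R_{A'}-1=\dim R_A$. The depths over the two rings agree, because $M$ is finite over $R_A$. By the Auslander–Buchsbaum formula, $M$ is free over $R_A$. ∎

**Lemma 4.4.** *Let $Y$ be even and let $A$ have rank $s$. Then the natural map $H^s_c(Y_A/T)\to H^s_{T,c}(Y_A)$ is an isomorphism.*

*Proof.* For a $p$-toral subgroup $H$, let $Y_{(H)}$ be the set of points $x$ such that $H$ is the largest $p$-toral subgroup of $T_x$. This is the part of the even complex $Y^H$ on which $(T/H)[p]$ acts freely. The stabilizers in $T/H$ are finite of order prime to $p$ there, so
$$H_c^*(Y_{(H)}/T)=H^*_{T/H,\,c}(Y_{(H)}).$$
By Lemma 4.3, applied to the torus $T/H$,
$$H^i_c(Y_{(H)}/T)=0\quad\text{unless}\quad i-\dim(T/H)\in\{0,2,4,\dots\}.\tag{4.2}$$

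The set $Y_A$ is the finite union of the nonempty sets $Y_{(H)}$ with $H\cap A=1$. These can be ordered so that the partial unions are closed in $Y_A$. Each such $H$ has $\dim(T/H)\ge s$, since $A$ embeds in $T/H$.

Consider the Leray spectral sequence of the map from the Borel construction to the orbit space:
$$E_2^{a,b}=H^a_c(Y_A/T;\mathcal H^b)\Rightarrow H^{a+b}_{T,c}(Y_A).$$
The sheaf $\mathcal H^b$ has stalks $H^b(BT_x)$. Over $Y_{(H)}/T$, restriction to the subgroup $H$ identifies it with the constant sheaf $H^b(BH)$. By (4.2), $E_2^{a,b}=0$ for $a<s$ and all $b$. So the edge map in degree $s$ is an isomorphism. ∎

**Proposition 4.5.** *Let $Y$ be even. Suppose that for each $r<j$ the orbits of dimension $r$ form a subset of dimension at most $r$ in $Y/T$. Then for every $A\subset T[p]$,*
$$H^i_c(Y_A/T)=0\qquad\text{for } i\le j+1,\quad i\ne\operatorname{rank}A.$$

*Proof.* We use induction on the number of cells of $Y$, for all tori at once. Let $K$ be the kernel of the action. If $K\cap A\ne1$, then $Y_A$ is empty. Otherwise replace $T$ by $T/K$ and $A$ by its isomorphic image. We may thus assume that the action is effective, and we argue by descending induction on the rank of $A$.

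Let $A=T[p]$ and $r=\dim T$. Then $Y_A=Y_{(1)}$, so by (4.2) only the degrees $r,r+2,\dots$ occur. If $r\ge j$, this is enough. If $r<j$, then $\dim Y_A/T\le r$, and only the degree $r$ occurs.

Now assume the statement for $A$ of rank $s$, and let $A'\subset A$ have index $p$. From (4.1) we get the exact sequence
$$\bigoplus_LH^{i-1}_c\big((Y^L)_{A'}/T\big)\xrightarrow{\ \delta\ }H^i_c(Y_A/T)\to H^i_c(Y_{A'}/T)\to\bigoplus_LH^i_c\big((Y^L)_{A'}/T\big).$$
Let $i\le j+1$ and $i\ne s-1$. Each $Y^L$ is even and satisfies the dimension hypothesis. It has fewer cells than $Y$, since the action is effective. So the last group vanishes.

If $i\ne s$, the second group vanishes too. If $i=s$, Lemma 4.4 identifies $\delta$ with the equivariant connecting map, which is surjective by Lemma 4.3. In both cases $H^i_c(Y_{A'}/T)=0$. ∎

*Proof of Theorem 4.1.* The manifold $X$ is a finite $T$-CW complex [Il]. By Poincaré duality its integral cohomology is torsion free, so $X$ is even for every $p$.

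Let the orbit of $x$ have dimension $r<j$, and let $N$ be the component through $x$ of the fixed set of the identity component $T_x^0$. By Lemma 4.2, $N$ contains a fixed point. The weights of $N$ at that point lie in a space of dimension $r$, so there are at most $r$ of them. Hence $\dim N\le2r$, and the hypothesis of Proposition 4.5 holds.

Taking $A=1$ gives $\widetilde H^i(Q;\mathbb F_p)=0$ for $i\le j+1$ and all $p$. The universal coefficient theorem finishes the proof. ∎

## 5. Actions of complexity one

Let $T=T^{n-1}$, $n\ge2$, act effectively on a closed connected manifold $X^{2n}$. We assume that the fixed set is finite and that the action is in general position.

Lemma 4.2 says nothing about stabilizers such as $\mathbb Z/6$, so it does not show that an action with $H^{\mathrm{odd}}(X;\mathbb Z)=0$ is appropriate. We check the condition of Theorem 3.2 directly.

**Proposition 5.1.** *All slice representations are Leontief without blocks of type II in each of the following cases:*

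1. *for each $x$, the component of $X^{T_x}$ through $x$ contains a fixed point;*
2. *$X$ is orientable and $H^{\mathrm{odd}}(X;\mathbb Z)=0$.*

Condition (1) holds for appropriate actions, by descending induction on $\dim T_x$.

*Proof.* At a fixed point $v$, the weights satisfy a primitive relation with nonzero coefficients. Hence $T$ acts near $v$ as an elementary group $H_c$ on $\mathbb C^n$. For nonempty $I\subset\{1,\dots,n\}$, let $T_I$ be the subgroup fixing all coordinates outside $I$. It has dimension $|I|-1$ and acts on $\mathbb C^I$ as an elementary group of type I.

Let $K\subset T_x$ be a nontrivial closed subgroup, and let $N_K$ be the component of $X^K$ through $x$. Suppose that $N_K$ contains a fixed point $v$. Near $v$ it is a subspace $\{z_i=0,\ i\in I\}$. Since $N_K$ is connected, $T_I$ fixes it pointwise and has isomorphic normal representations at $v$ and at $x$. Thus
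$$K\subset T_I\subset T_x,\qquad\operatorname{codim}N_K=2|I|=2(\dim T_I+1).\tag{5.1}$$
In case (1), take $K=T_x$ if this group is nontrivial. Then $T_x=T_I$, and the claim follows.

In case (2), put $H=T_x$ and let $K_p$ be its largest $p$-toral subgroup. The groups $K_p$ generate $H$. By Lemma 4.2, (5.1) applies to each nontrivial $K_p$ and gives
$$\operatorname{codim}N_{K_p}=2(\dim H+1).$$

Suppose that $\dim H>0$. The same formula holds for $N_{H^0}$, which contains every $N_{K_p}$. So all these submanifolds coincide, and they equal $N_H$. Hence $N_H$ contains a fixed point, and we conclude as in case (1).

Suppose that $H$ is finite. Each nontrivial Sylow subgroup $K_p$ acts on the tangent space at $x$ by rotations in one plane $P_p$, and trivially on its orthogonal complement. These planes are $H$-invariant. For odd $q$, the plane $P_q$ is a nontrivial irreducible representation of $K_q$. Therefore any two of the planes are equal or orthogonal. So $H$ is a product of cyclic groups rotating mutually orthogonal planes. These are blocks of type I with $k=1$. ∎

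**Theorem 5.2.** *Consider actions as above.*

1. *If the action is appropriate, then $Q$ is a closed smooth $(n+1)$-manifold, with a canonical diffeomorphism type. Every closed connected smooth $(n+1)$-manifold arises in this way.*
2. *If $X$ is orientable and $H^{\mathrm{odd}}(X;\mathbb Z)=0$, then $Q$ is a smooth integral homology $(n+1)$-sphere, again with a canonical diffeomorphism type. It is homeomorphic to $S^{n+1}$ when $X$ is simply connected. Every smooth integral homology $(n+1)$-sphere arises in this way.*

*Proof.* In both cases Proposition 5.1 and Theorem 3.2 give the smooth structure and its uniqueness.

In case (2), Theorem 4.1 with $j=n-1$ gives $\widetilde H_i(Q;\mathbb Z)=0$ for $i\le n$. In particular $Q$ is orientable, so it is a homology sphere. Since orbits are connected, $\pi_1(X)\to\pi_1(Q)$ is surjective. The claim for simply connected $X$ then follows from the topological Poincaré conjecture.

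For the realization statements, let $T=H_{(1,\dots,1)}$ act on $\mathbb C^n$ and put
$$X_0=\{(z,x)\in\mathbb C^n\times\mathbb R\mid \phi(z,x)=1\},\qquad\phi=|F(z)|^2+x^2.$$
The radial derivative of $\phi$ is positive away from the origin, so $X_0$ is equivariantly diffeomorphic to the unit sphere. Its orbit space is the unit sphere $S^{n+1}\subset\mathbb R^{n+2}$.

The usual smooth structure of this sphere is standard. Indeed, take a model chart of $\mathbb C^n\times\mathbb R$ centered on $X_0$, as given by Proposition 2.5. As in (3.3), some $\partial\phi/\partial y_j$ is nonzero. So $\phi-1$ can replace $y_j$ as a coordinate, both on the manifold and on its orbit space.

Let $M$ be a closed connected smooth $(n+1)$-manifold, and let $M'$ be $M$ with an open disc removed. Choose a closed disc $D$ in the free part of $S^{n+1}$, and replace $T\times D\subset X_0$ by $T\times M'$. The resulting action on a manifold $X_M$ is appropriate, is in general position, and has connected stabilizers. Its orbit space, with a standard structure, is $S^{n+1}\#M\cong M$.

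If $M$ is a homology sphere, then $M'$ is acyclic. A map $M'\to D$ extending the identification of boundaries induces a map $X_M\to X_0$. By the Mayer–Vietoris sequence, this is a homology isomorphism. Hence $X_M$ is orientable and has no odd cohomology. ∎

The orbit space $S^{n+1}$ of $X_0$ also shows that the range $i\le j+1$ in Theorem 4.1 cannot be enlarged.

**Remark 5.3.** Let $M$ be an exotic sphere of dimension at least $7$. Then $M'$ is a disc, and the Alexander trick shows that $X_M$ and $X_0$ are equivariantly homeomorphic. By Theorem 3.2 they are not equivariantly diffeomorphic. So the topological data which determine an action in [A, Theorem 5.5] do not determine it smoothly.

## 6. Hamiltonian actions and flag manifolds

We keep the assumptions of Section 5. By Theorem 5.2 and Remark 5.3, exotic spheres occur as orbit spaces. In low dimensions they can be excluded for the classical examples.

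**Proposition 6.1.** *Suppose that $X$ has an invariant Morse function $f$ with one local minimum and one local maximum. Then $Q$ is a union of two smooth discs glued along their boundaries. For $n\le5$ it is diffeomorphic to the standard $S^{n+1}$.*

*Proof.* The critical points of $f$ are exactly the fixed points. The gradient of $f$ for an invariant metric is tangent to each $X^H$, so every component of $X^H$ contains a critical point. Thus Proposition 5.1(1) applies.

By the equivariant Morse lemma, near a fixed point $v$ we have $f=f(v)+\sum a_i|z_i|^2$ in model coordinates. If the $a_i$ have both signs, rescale the coordinates so that $\sum a_i=0$. Then $f-f(v)$ is a nonzero linear function of $u$.

At the minimum, rescale so that all $a_i=1$, and replace $|z|^2$ by
$$(1-\chi)\,\varepsilon|F|^2+\chi|z|^2 .$$
Here $\chi$ is a nondecreasing function of $|z|$, equal to $0$ near the origin and to $1$ outside a small ball. We take $\varepsilon>0$ so small that $\varepsilon|F|^2\le|z|^2$ on this ball. The radial derivative stays positive, so no new critical points appear. Treat the maximum in the same way.

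These charts define a standard structure near the fixed points, in which the modified function is smooth. Apply Proposition 3.5 to $X\setminus X^T$ to extend the structure, keeping the function smooth. On $Q$ this function has exactly two critical points, both nondegenerate. By Reeb's theorem, $Q$ is a union of two discs. Such a union is a standard sphere in dimensions at most $6$, see [Ce, KM]. ∎

**Example 6.2.** For a Hamiltonian action with isolated fixed points, a generic component of the moment map satisfies the hypothesis of Proposition 6.1. So for $n\le5$ the homeomorphism $Q\cong S^{n+1}$ of [KT2] can be replaced by a diffeomorphism. In particular, $F_3/T^2$ is the standard smooth $S^4$, and $G_{4,2}/T^3$ is the standard $S^5$. For Hamiltonian actions with $n\ge6$ we have shown only that $Q$ is a union of two discs, and we do not know whether it is always standard.
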